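# Exact Fermi contour topology and critical field of the single layer/bilayer transition in quantum wells subject to in-plane magnetic fields

Claude

*Autonomous unpublished manuscript*

## Abstract

The lowest electron subband of a quantum well in an in-plane magnetic field is studied without fitting the potential or truncating the basis. We prove that in a self-consistent Hartree well of any width, density and asymmetry, and at any field, this subband crosses the Fermi level at most four times. It therefore has at most two Fermi pockets. In a symmetric well the contour is a single curve, a figure eight or a pair of curves, and its van Hove singularity is always logarithmic. For a symmetric well with hard walls we prove that the contour splits at every width and density. We obtain the asymptotic phase boundary, including its constant term, and the strong-field laws for the layer separation and the cyclotron mass.

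## 1. Introduction

An in-plane magnetic field ties the momentum of a quasi-two-dimensional electron to its position across the layer. In two narrow wells this displaces two Fermi circles against each other, and a tight-binding model describes their anticrossing [1].

A wide single well has no fixed pair of layers, since its internal barrier is made by the electrons. Smrčka and Jungwirth [2] treated it numerically, for four widths and one density. They found that the lowest subband becomes W-shaped, that its peanut-shaped Fermi contour breaks in two, and that the layers then move towards the interfaces. Their narrowest well did not split in the range of fields examined. Later experiments and self-consistent calculations confirmed the scenario in wide wells [3] and asymmetric structures [4], and resolved it for each spin [5]. These studies concern particular samples. They leave open whether other parameters give more pockets or stronger singularities, and whether every well splits.

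The exact results known to us do not answer these questions.

- A unique band minimum has been proved for special operators, such as the empty strip [6] and the magnetic step [7].
- To first order in the potential, the lowest Landau band is a Gaussian average of it. Such averaging cannot add sign changes [8], but this argument ignores Landau level mixing.
- The closest non-perturbative result is the GHS inequality of Ellis, Monroe and Newman [9]. For an even potential whose derivative is convex for $z>0$, it makes the centroid a concave function of positive momentum, which allows at most two minima. This covers the parabolic fit of the barrier used in [2]. A Hartree potential, however, violates the hypothesis wherever the density increases away from the centre, that is, in every bilayer.

Here we prove a counting theorem that needs neither symmetry nor convexity and includes all Landau level mixing. We then use it to solve the self-consistent problem in strong fields.

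## 2. Band structure model

As in [2], we take one parabolic band of mass $m$, a field $B$ along $y$, and no Zeeman term. Lengths are measured in units of $\ell=(\hbar/|e|B)^{1/2}$ and energies in units of $\hbar\omega/2=\hbar^2/2m\ell^2$. With $s=k_x\ell$, the electron energies are $E_j(s)+(k_y\ell)^2$, where $E_0<E_1<\dots$ are the eigenvalues of

$$H(s)=-\frac{d^2}{dz^2}+(z-s)^2+V(z).\tag{1}$$

The wave functions vanish at the ends of a finite interval $z_-<z<z_+$, which may include finite barriers and doping layers. The potential $V$ is bounded and piecewise continuous.

We write $E=E_0$, and $\psi_s>0$ for the normalized ground state. Both are analytic in $s$, and $E\to\infty$ as $|s|\to\infty$. The Fermi level is $\mu$. A *pocket* is a connected component of $\{s:E(s)\le\mu\}$.

The quantitative results concern the symmetric Hartree well of width $d$, with hard walls at $\pm a=\pm d/2\ell$ and no residual acceptors. For sheet density $N$ and effective Bohr radius $a_B$, the density profile $p$, normalized by $\int p=1$, satisfies

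$$N\ell^2p(z)=\frac1{\pi^2}\sum_j\int(\mu-E_j(s))_+^{1/2}\,\psi_{j,s}(z)^2\,ds,\tag{2}$$

$$V(z)=-\alpha\int(|z-t|-|t|)\,p(t)\,dt,\qquad \alpha=\frac{4\pi N\ell^3}{a_B}.\tag{3}$$

Equation (3) defines $V$ on the whole line. These equations map the compact convex set of even $\alpha$-Lipschitz functions on $[-a,a]$ with $V(0)=0$ continuously into itself. An even solution thus exists by Schauder's theorem. Our results hold for every even solution.

## 3. Results and discussion

### 3.1 Shape of the confining potential

We say that $V$ has *at most $n$ wells at the level $\lambda$* if $V\le\lambda$ on a union of $n$ intervals and $V\ge\lambda$ elsewhere.

Inside the GaAs layer all charges, electrons and ionized acceptors alike, are negative. By Poisson's equation the Hartree potential is concave there. It therefore has at most two wells at every level below the band edge of the barriers. This is true for any width, density, gate bias and field.

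### 3.2 Magnetic field dependent band structure

**Theorem 1.** *Let $n=1$ or $2$. If $V$ has at most $n$ wells at the level $\lambda$, then $E(s)=\lambda+1$ has at most $2n$ real roots, counted with multiplicity.*

The proof transfers the sign pattern of $V-\lambda$ to successive divided differences of $\phi(z,s)=\psi_s'/\psi_s$. Primes on $\psi$, $\phi$ and functions built from them denote $d/dz$.

**Divided differences.** The Riccati equation is

$$\phi'+\phi^2=V+(z-s)^2-E(s).$$

Let $s_1,s_2,\dots$ be roots in any order, each repeated at most as often as its multiplicity. Put $\psi_i=\psi_{s_i}$, and let $\phi_{1\dots k}$ be the divided difference of $\phi$ at $s_1,\dots,s_k$. Thus $\phi_{12}=(\phi_2-\phi_1)/(s_2-s_1)$, with derivatives understood at coincident points.

The divided differences of $E$ at the roots vanish. The Leibniz rule $(\phi^2)_{1\dots k}=\sum_j\phi_{1\dots j}\phi_{j\dots k}$ then gives

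$$(\psi_1\psi_2\phi_{12})'=\psi_1\psi_2\,(s_1+s_2-2z),\tag{4}$$

$$(\psi_1\psi_3\phi_{123})'=\psi_1\psi_3\,(1-\phi_{12}\phi_{23}),\tag{5}$$

$$(\psi_1\psi_4\phi_{1234})'=-\psi_1\psi_4\,(\phi_{12}\phi_{234}+\phi_{123}\phi_{34}),\tag{6}$$

$$(\psi_1\psi_5\phi_{12345})'=-\psi_1\psi_5\,(\phi_{12}\phi_{2345}+\phi_{123}\phi_{345}+\phi_{1234}\phi_{45}).\tag{7}$$

For general $s$ we have

$$\psi_s^2\,\partial_s\phi=\int_{z_-}^z[2(s-y)-E'(s)]\,\psi_s^2\,dy,$$

and likewise from $z_+$. The zeros of $\psi_s$ at $z_\pm$ are simple. Hence every $s$-derivative of $\phi$, and every divided difference with two or more indices, vanishes at least linearly at both ends.

The right side of (4) integrates to zero and changes sign once, from positive to negative. Consequently $\phi_{ij}>0$ inside the interval, and it vanishes exactly linearly at the ends.

**Sign patterns.** A function *shows* the pattern $(+,-,\dots)$ if it takes these strict signs at an increasing sequence of points. We use the following form of Rolle's theorem, obtained with an integrating factor. Suppose that $F(z_\pm)=0$ and $F'+cF=f$, with $c$ bounded. If $F$ shows an alternating pattern, then $f$ shows an alternating pattern that begins with the same sign and is one term longer.

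Put $w_i=\phi_i+z-s_i$ and $g_1=e^{-(z-s_1)^2/2}$. The function $g_1\psi_1w_1=g_1\psi_1'-g_1'\psi_1$ is positive at $z_-$ and negative at $z_+$. Its derivative is $(V-\lambda)g_1\psi_1$. If $w_1$ showed $(-,+)$ repeated $n$ times, this function would descend $n+1$ times with ascents in between. That requires $n+1$ wells, so the pattern is excluded.

Rearranging (4), (5) and (6) gives

$$F'+(s_2-s_1)F=-2\psi_1\psi_2\,w_1,\qquad F=\psi_1\psi_2(\phi_{12}-1),\tag{8}$$

$$F'+(s_3-s_1)\phi_{12}F=-\psi_1\psi_3(\phi_{12}+1)(\phi_{12}-1),\qquad F=\psi_1\psi_3\phi_{123},\tag{9}$$

$$F'+(s_4-s_1)\phi_{12}F=-\psi_1\psi_4(\phi_{12}+\phi_{34})\phi_{123},\qquad F=\psi_1\psi_4\phi_{1234}.\tag{10}$$

For $n=1$, equation (8) gives $\phi_{ij}\le1$ for every pair of roots. If there were three roots, the right side of (5) would be nonnegative everywhere and positive near the ends. Its integral is zero, so this case is proved.

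For $n=2$, equation (8) forbids the pattern $(+,-,+)$ for $\phi_{12}-1$. Equation (9) then forbids $(-,+)$ for $\phi_{123}$. Finally, (10) gives

$$\phi_{ijkl}\le0\quad\text{for any four roots.}\tag{11}$$

This alone does not fix the sign of the right side of (7). Its middle term requires a further inequality.

**Lemma.** *For any three roots, in any order,*

$$G_{ijk}=\frac{\psi_k}{\psi_j}\,\frac{\phi_{ijk}}{\phi_{ij}}\qquad\text{satisfies}\qquad G_{ijk}'\ge-\frac{\psi_k}{\psi_j}\,\phi_{jk}.\tag{12}$$

To prove it, fix an interior point $z_*$. Write $G=G_{ijk}$ and $T=\psi_k/\psi_j$, and set

$$u(z)=-G(z_*)+\int_{z_*}^zT\phi_{jk}\,dy,\qquad Y=\psi_i\psi_j\phi_{ij}\,(G+u).$$

The function $Y$ vanishes at $z_-$, $z_*$ and $z_+$. By (4) and (5),

$$Y'=\psi_i\psi_k\left[1-(2z-s_i-s_j)\,\frac uT\right].\tag{13}$$

Since $T'=(s_k-s_j)\phi_{jk}T$, the quantity $C=T-(s_k-s_j)u$ is constant. Its value at $z_*$ is $T\phi_{ik}/\phi_{ij}>0$. Therefore $(u/T)'=C\phi_{jk}/T>0$, and both factors of the product in (13) are increasing.

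Suppose that $Y'(z_*)<0$, so that this product exceeds one at $z_*$. If both factors are positive there, then $Y'<0$ on all of $(z_*,z_+)$. If both are negative, then $Y'<0$ on all of $(z_-,z_*)$. Either case contradicts the three zeros of $Y$. Hence $Y'(z_*)\ge0$, which is (12).

**Exclusion of a fifth root.** Suppose that $s_1\le\dots\le s_5$ are roots. By (11),

$$\phi_{123}\ge\phi_{234}\ge\phi_{345}.$$

The product $\phi_{123}\phi_{345}$ can thus be positive only on the disjoint open sets $A=\{\phi_{345}>0\}$ and $A'=\{\phi_{123}<0\}$. By (5), $A$ contains the points near $z_-$ and is not empty.

On $A$, take $G=G_{345}$ and $F=\psi_1\psi_4\phi_{1234}\le0$. Equation (6) gives

$$-GF'=\psi_1\psi_5\left(\phi_{123}\phi_{345}+\frac{\phi_{12}}{\phi_{34}}\,\phi_{234}\phi_{345}\right)>\psi_1\psi_5\,\phi_{123}\phi_{345}.$$

The function $G$ is bounded, and $GF$ vanishes at the ends of each component of $A$. Integration by parts and (12) yield

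$$\int_A\psi_1\psi_5\,\phi_{123}\phi_{345}<\int_AG'F\le-\int_A\psi_1\psi_5\,\phi_{1234}\phi_{45}.$$

On $A'$, take $G=G_{321}$ and $F=\psi_2\psi_5\phi_{2345}\le0$. The same steps, now using $\phi_{123}\phi_{234}>0$, give

$$\int_{A'}\psi_1\psi_5\,\phi_{123}\phi_{345}\le-\int_{A'}\psi_1\psi_5\,\phi_{12}\phi_{2345}.$$

All remaining contributions to the bracket in (7) are nonpositive. The right side of (7) therefore has a strictly positive integral, while the left side integrates to zero. This proves Theorem 1.

### 3.3 Fermi contours and the van Hove singularity

Consider a Hartree well and energies below the band edge of the barriers. For hard walls there is no restriction on the energy.

Each pocket uses at least two roots, so *the lowest subband has at most two pockets.* If $\mu-1$ is at least the maximum of $V$ inside the well, the case $n=1$ applies and there is only one. In physical units, splitting requires the Fermi energy to lie below the top of the internal barrier plus $\hbar\omega/2$.

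Now let $V$ be even. A critical point $s_m\ne0$ of $E$ and its mirror image already supply four roots. Thus $E-E(s_m)$ has exactly two zeros, both double, and $\pm s_m$ are the nondegenerate global minima. In that case $E-E(0)$ has roots beyond $\pm s_m$, so its root at $s=0$ is exactly double. Only two shapes remain.

**Corollary.** *In a symmetric well, either $E''(0)\ge0$ and $E$ increases with $|s|$, or $E''(0)<0$ and $E$ is W-shaped with exactly three critical points, all nondegenerate. The Fermi contour of the lowest subband is one smooth closed curve if $E(0)<\mu$, a figure eight if $E(0)=\mu$, and two smooth closed curves if $E(0)>\mu$.*

The cyclotron mass of a pocket is

$$\frac{m_c}m=\frac1\pi\int_{\rm pocket}\frac{ds}{\sqrt{\mu-E(s)}}.\tag{14}$$

Since the saddle is nondegenerate, the usual expansion about it is always valid. On the peanut side it gives

$$\frac{m_c}{m}=\frac1\pi\sqrt{\frac2{|E''(0)|}}\;\ln\frac1{\mu-E(0)}+O(1).$$

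Each pocket on the other side has half this coefficient. No choice of parameters produces a higher-order van Hove singularity at the Fermi level in this subband.

### 3.4 Critical field

We turn to the self-consistent problem (2), (3). Put

$$\Lambda=\ln\frac1\alpha,\qquad R=\sqrt\Lambda,\qquad a_c^2=\Lambda+\tfrac32\ln\Lambda+\ln(8\sqrt2).\tag{15}$$

**Theorem 2.** *Fix $N$, $a_B$ and $\eta>0$. There is a field $B_\eta$, independent of $d$, above which the following holds. If $a^2\le a_c^2-\eta$, the lowest subband has a single minimum and one pocket. If $a^2\ge a_c^2+\eta$, it is the only occupied subband and has two pockets.*

Below, $O$ and $o$ refer to $B\to\infty$ and are uniform in $d$, and $c$ denotes positive constants. Note that $N\ell^2$ is a constant times $\alpha^{2/3}$.

**A criterion valid at every field.** Equation (3) gives $-\alpha|z|\le V\le0$. Write the ground state at $s=0$ as $e^{-z^2/2}u$, with $u$ even and $u(a)=0$. The Cauchy–Schwarz inequality gives

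$$u(z)^2\le\int_z^ae^{t^2}dt\int_0^ae^{-t^2}u'^2\,dt,$$

and hence

$$\int_0^a|V|e^{-z^2}u^2\,dz\le\frac\alpha2\int_0^a(e^{t^2}-1)\,dt\int_0^ae^{-t^2}u'^2\,dt .$$

The last integral is the energy of $e^{-z^2/2}u$ above the Landau level when $V=0$. Therefore $E(0)\ge1$ whenever

$$\alpha\int_0^a(e^{t^2}-1)\,dt\le2.\tag{16}$$

There is then one well at the level $E(0)-1$, and Theorem 1 leaves $s=0$ as the only minimum. At large $B$, condition (16) covers all $a\le R$. From now on we assume $a\ge R$.

**The subband away from the walls.** Define

$$g(y)=\pi^{-1/4}e^{-y^2/2},\qquad \bar V(s)=\int V(s+y)g(y)^2\,dy,$$

$$J(r)=\int_0^re^{t^2}dt,\qquad \tau(r)=\frac1{\sqrt\pi\,J(r)},\qquad \Theta(s)=\tau(a-s)+\tau(a+s).$$

As $r\to\infty$,

$$\tau\sim\frac{2r}{\sqrt\pi}e^{-r^2},\qquad \tau'\sim-2r\tau,\qquad \tau''\sim4r^2\tau.\tag{17}$$

For $|s|<a$ and small $\sigma=\alpha+\Theta(s)$, we claim that

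$$E(s)=1+\Theta(s)+\bar V(s)+O(\sigma^{3/2}),\qquad \|\psi_s-g(\cdot-s)\|_2=O(\sigma^{1/2}).\tag{18}$$

To show this, put $y=z-s$ and subtract the constant $V(s)$ from $V$ and $E$. With $K=-d^2/dy^2+y^2-1$, we then have $|V|\le\alpha|y|\le\alpha(K+2)/2$. Inside the well take

$$\chi=g(y)\left[1-\frac{J(|y|)}{J(a\mp s)}\right]\quad\text{for }\pm y\ge0,$$

and put $\chi=0$ outside. In the well $K\chi=\Theta\,\delta(y)/g(0)$, so that $\langle\chi,K\chi\rangle=\Theta$.

The norm $\langle f,(K+2)f\rangle^{1/2}$ controls $\|f\|_2$, $\|yf\|_2$ and $\|f\|_\infty$. On the orthogonal complement of $g$ we have $K+2\le2K$. Since $\chi(0)=g(0)$, it follows that $\chi=g+O(\sigma^{1/2})$ in this norm.

Using $\chi$ as a trial function gives $E\le1+O(\sigma)$. Hence $\langle\psi_s,K\psi_s\rangle=O(\sigma)$, and $\psi_s=g+O(\sigma^{1/2})$ as well. The exact identity

$$(E-1)\langle\chi,\psi_s\rangle=\Theta\,\psi_s|_{y=0}/g(0)+\langle\chi,V\psi_s\rangle$$

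now gives (18).

On the interval $S=\{|s|\le a-R+1\}$ we have $\sigma\le\alpha^{1-o(1)}$, and the gap above $E$ exceeds one. The perturbation $H(s+t)-H(s)=t^2-2ty$ is bounded relative to $H(s)-V(s)$, uniformly in $s$. By analytic perturbation theory [10], each derivative of $E$ is uniformly bounded on $S$. The same is true of $\Theta$ and $\bar V$.

On an interval of length at least $\delta$, the standard interpolation inequality for sup norms reads

$$\delta^j\|f^{(j)}\|\le C_k\big(\|f\|+\delta^k\|f^{(k)}\|\big),\qquad j<k.\tag{19}$$

Choosing $\delta$ as a small power of $\alpha$ and $k$ large, we can differentiate an estimate twice while losing an arbitrarily small power of $\alpha$. Thus the expansion (18) holds for $E'$ and $E''$ on $S$, with error $O(\alpha^{5/4})$.

**The occupied states.** Let $s_0=a-R$. On $[s_0,s_0+1/R]$, equation (18) gives $E\le1+V(a)+O(R\alpha)$. Counting the electrons in this interval by (2) gives

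$$\mu\le1+V(a)+O(R\alpha)+O(R^2\alpha^{4/3}).$$

On the other hand, $V\ge V(a)$ in the well. Hence $E_j\ge V(a)+E_j^0$, where $E_j^0$ refers to the empty well. For $j\ge1$ we have $E_j^0\ge3$. The function $E_0^0$ increases with $|s|$, by Theorem 1 with $n=1$. Equation (18) with $V=0$ shows that

$$E_0^0(s_0+\tfrac12)-1\ge cRe^R\alpha.$$

Only the lowest subband is therefore occupied, and only for $|s|\le s_0+\frac12$.

Let $h=\mu-\min E$. Since $E''\le\alpha^{1-o(1)}$ on $S$, counting the electrons within a distance $t\le\frac12$ of a minimum gives

$$h\le\alpha^{1-o(1)}t^2+O(\alpha^{4/3}/t^2).$$

With $t=\alpha^{1/12}$ this becomes

$$h=O(\alpha^{8/7}).\tag{20}$$

Let $\nu$ be the even probability measure proportional to $(\mu-E)_+^{1/2}ds$. By (18), $p$ differs from $g^2*\nu$ by $O(\alpha^{1/3})$ in $L^1$. Inserting this into (3), we obtain on $S$

$$E'=\Theta'-\alpha\Phi+O(\alpha^{5/4}),\qquad E''=\Theta''-\alpha\Phi'+O(\alpha^{5/4}),\tag{21}$$

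where

$$\Phi(s)=\int\operatorname{erf}\frac{s-t}{\sqrt2}\,\nu(dt),\qquad \Phi'(s)=\sqrt{\frac2\pi}\int e^{-(s-t)^2/2}\,\nu(dt).$$

**The pockets are short.** Let $s_F$ be the right end of the outermost pocket, and suppose that this pocket is longer than $R^{-1/2}$. Then $s_F\ge\frac12R^{-1/2}$. On the pocket $|E-\mu|\le h$, so (19) and (20) give $E',E''=O(\alpha^{9/8})$ at $s_F$.

Because $\nu$ is even and supported in $[-s_F,s_F]$,

$$\Phi(s_F)\ge\tfrac12\operatorname{erf}(s_F/\sqrt2)\ge cR^{-1/2}.$$

The first equation in (21) now gives $\Theta'(s_F)\ge c\alpha R^{-1/2}$. By (17), $\Theta''\ge R\,\Theta'$ there, so $\Theta''(s_F)\ge c\alpha R^{1/2}$. This contradicts the second equation in (21), which gives $\Theta''(s_F)=O(\alpha)$.

By symmetry and the Corollary, every pocket therefore has length $o(1)$.

**The threshold.** For bounded $x$, equations (15) and (17) give

$$2\tau''(r)=\alpha\sqrt{2/\pi}\;e^{-x}\,(1+o(1))\qquad\text{at }r^2=a_c^2+x.\tag{22}$$

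Recall that $\tau''(r)$ is asymptotic to a decreasing function.

If $a^2\le a_c^2-\eta$, then (21), (22) and $\Phi'\le\sqrt{2/\pi}$ give $E''(0)>0$. By the Corollary there is a single minimum.

If $a^2\ge a_c^2+\eta$, suppose that $E(0)\le\mu$. There is then a single pocket, of length $o(1)$ and centred at zero. For $|s|\le\eta/8R$ we thus have

$$\Phi'=\sqrt{2/\pi}+o(1),\qquad (a-|s|)^2\ge a_c^2+\eta/2.$$

By (21) and (22), $E''\le-c\alpha$ on this interval. Hence

$$h\ge E(0)-\min E\ge c\alpha/R^2,$$

which contradicts (20). So $E(0)>\mu$, and Theorem 2 is proved.

**Consequences.** At fixed $d$, the quantity $a^2$ grows as $B$, whereas $a_c^2$ grows as $\ln B$. *Every such well therefore splits and remains split at all sufficiently high fields.*

For narrow wells Theorem 2 locates the transition. Put

$$L=\ln\frac{16\sqrt2\,a_B}{\pi Nd^3}.$$

As $d\to0$, condition (16) covers all $B\le B_\eta$, because $\alpha a^3=\pi Nd^3/2a_B\to0$ and $a\to0$. For $B>B_\eta$,

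$$a^2-a_c^2=a^2-L-\tfrac32\ln a^2-\tfrac32\ln\Lambda,\qquad \Lambda=L-\ln(8\sqrt2)+\tfrac32\ln a^2.$$

This difference is large and negative for $a^2\le3$. Beyond that it increases in $a^2$ with slope at least $1/4$, and it vanishes at $a^2=L+3\ln L+o(1)$. Since $a^2=|e|Bd^2/4\hbar$, the transition occurs at

$$B_c=\frac{4\hbar}{|e|d^2}\,\big[L+3\ln L+o(1)\big],\qquad d\to0.\tag{23}$$

There is one pocket at every field below this window and there are two at every field above it.

### 3.5 Cyclotron effective mass and layer separation

**Theorem 3.** *At fixed $d$ and $N$, as $B\to\infty$, the distance between the charge centroids of the two pockets and the cyclotron mass of each pocket are*

$$D=d-2\ell\sqrt\Lambda+o(\ell),\qquad \frac{m_c}m=\left(\frac{a_B}{2\pi N\ell^3}\right)^{1/2}\Lambda^{-1/4}\,(1+o(1)).\tag{24}$$

Let $s_m>0$ be the minimum and put $r=a-s_m$. Half of $\nu$ lies within $o(1)$ of $s_m$, so $\Phi'(s_m)\ge c$. Since $E''(s_m)>0$, equation (21) gives $\Theta''(s_m)\ge c\alpha$, and hence $r\le R+1$.

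It follows that $s_m\to\infty$ and $\Phi(s_m)\to\frac12$, while the far wall contributes only $o(\alpha)$. The condition $E'(s_m)=0$ becomes $-\tau'(r)\sim\alpha/2$. By (17), $r=R+o(1)$.

Equations (17) and (21) then give $E''\sim R\alpha$ uniformly for $|s-s_m|\le R^{-2}$. By (20), the pocket lies inside this interval. Equation (14) therefore gives $m_c/m\sim(2/R\alpha)^{1/2}$.

Finally, by the Hellmann–Feynman theorem, the centroid of an occupied state in this pocket is $s-E'(s)/2=s_m+o(1)$. This proves (24).

The limit $D\to d$ was inferred numerically in [2]. Equation (24) establishes it for this model, with a deficit of order $(\ln B/B)^{1/2}$. It also shows that the fall of $m_c$ beyond the singularity cannot continue, since $m_c$ eventually grows as $B^{3/4}(\ln B)^{-1/4}$.

## 4. Conclusion

The sequence of Fermi contours found by Smrčka and Jungwirth in particular samples is the only one available to the lowest subband of a symmetric Hartree well. We have shown the following.

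(i) At any field, and also in asymmetric wells with finite barriers, the lowest subband has at most two pockets.

(ii) In a symmetric well the contour can split only at a nondegenerate saddle at $k_x=0$, so the singularity is logarithmic.

(iii) With hard walls, splitting occurs at every width and density. The asymptotic phase boundary is (15), and the narrow-well critical field is (23).

(iv) The strong-field layer separation and cyclotron mass obey (24).

Results (i) and (ii) are not asymptotic. Theorem 1 also applies to each spin separately. It applies to a potential containing the local exchange-correlation term of [2] whenever that potential has at most two wells at the level in question, although this condition is then no longer automatic.

Results (iii) and (iv) are limit laws of the Hartree model with hard walls and no Zeeman term. They require $\alpha\ll1$, whereas at the density of [2] the value $\alpha=1$ corresponds to about 16 T. They therefore do not replace numerical calculations for those samples. We have not proved that the contour splits only once as the field increases, nor that Theorem 1 extends to three or more wells.
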